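\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{case}{Case}
\newcommand{\G}{\mathbf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Col}{\mathrm{Col}}

\title{Counting Rainbow Hamiltonian Cycles in Graph Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider $n$ graphs on a common set of $n$ vertices, all of minimum degree at least $n/2$. Joos and Kim proved that such a system has a rainbow Hamiltonian cycle. Anastos and Chakraborti showed that it has at least $(cn)^{2n}$ of them for some constant $c>0$. We prove that the optimal constant is $c=\frac{1}{\sqrt2 e}-o(1)$, and that the same bound holds when the graphs only satisfy Ore's condition. More generally, we determine the number of rainbow Hamiltonian cycles of every such system up to a subexponential factor, which extends the entropy formula of Cuckler and Kahn. The proof uses a colour absorber of logarithmic size to turn any almost spanning rainbow union of paths into a rainbow Hamiltonian cycle with few changes.
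\end{abstract}

\bigskip
\noindent{\bf Keywords:} Dirac theorem; Ore theorem; rainbow Hamiltonian cycle; absorption; entropy

\section{Introduction}

Let $\G=(G_1,\dots,G_n)$ be a system of graphs with a common vertex set $V$ of size $n$, and give the edges of $G_i$ the colour $i$. A \emph{rainbow Hamiltonian cycle} is a choice of edges $e_i\in E(G_i)$, one for each $i$, that form a Hamiltonian cycle on $V$. We write $\Phi(\G)$ for the number of such choices. We call $\G$ a \emph{Dirac system} if $\delta(G_i)\ge n/2$ for every $i$. We call it an \emph{Ore system} if, in every $G_i$, any two non-adjacent vertices have degree sum at least $n$. Every Dirac system is an Ore system.

Aharoni \cite{Aharoni} conjectured that $\Phi(\G)>0$ for all Dirac systems, and Joos and Kim \cite{JK} proved this. The extension to Ore systems was obtained very recently by Li, Li, Wang and Wei \cite{LLWW} and by Zhang and You \cite{ZY}.

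For a single graph $G$ with $\delta(G)\ge n/2$, the number $\Psi(G)$ of Hamiltonian cycles is well understood. S\'ark\"ozy, Selkow and Szemer\'edi \cite{SSS} proved that $\Psi(G)\ge c^n n!$ for some $c>0$ and conjectured that $c=\frac12-o(1)$ works. Cuckler and Kahn \cite{CK1,CK2} confirmed this by expressing $\log\Psi(G)$, up to $o(n)$, through the maximum entropy of a fractional perfect matching. Kwan, Safavi and Wang \cite{KSW} proved an analogue for perfect matchings in hypergraphs whose minimum degree exceeds the Dirac threshold by a constant proportion.

Less is known for graph systems. Bradshaw, Halasz and Stacho \cite{BHS} gave conditions under which one rainbow Hamiltonian cycle forces many. Anastos and Chakraborti \cite{AC} proved that every Dirac system satisfies $\Phi(\G)\ge(cn)^{2n}$ for an absolute constant $c>0$. This is optimal apart from the value of $c$, and leaves the following problem open.

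\begin{problem}\label{prob}
Find the best constant $c$ in this bound. More generally, determine $\Phi(\G)$ up to a factor $e^{o(n)}$ for every Dirac system $\G$.
\end{problem}

We solve both parts of Problem \ref{prob}, for the larger class of Ore systems. Let $\Omega$ be the set of ordered triples $(u,v,c)$ with $uv\in E(G_c)$. The \emph{marginals} of a function $q:\Omega\to[0,\infty)$ are the $3n$ sums obtained by fixing one coordinate. We call $q$ \emph{perfect} if all its marginals equal $1$. For a non-negative function $w$ on a finite set put $h(w)=\sum w\log(1/w)$, and define
$$h(\G)=\max\{h(q): q\text{ is perfect}\}.$$

\begin{theorem}\label{main}
Every Ore system $\G$ on $n$ vertices satisfies
$$\log\Phi(\G)=h(\G)-2n+O(n^{39/40}).$$
\end{theorem}

From this formula we derive two lower bounds.

\begin{theorem}\label{sharp}
Every Ore system $\G$ on $n$ vertices satisfies
\begin{enumerate}[(i)]
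\item $\displaystyle \Phi(\G)\ge e^{-O(n^{39/40})}\; n!\,\prod_{i=1}^n\Psi(G_i)^{1/n}$;
\item $\displaystyle \Phi(\G)\ge e^{-O(n^{39/40})}\,(n!)^2\prod_{i=1}^n\max\Big\{\frac{\delta(G_i)}{n},\frac12\Big\}\ge\Big(\frac{(1-o(1))n}{\sqrt2\,e}\Big)^{2n}$.
\end{enumerate}
\end{theorem}

These bounds cannot be improved beyond the error term. If each $G_i$ is $d_i$-regular with $d_i\ge n/2$, then $h(\G)\le\sum_i\log(nd_i)$, so Theorem \ref{main} gives an upper bound that matches the first inequality of (ii). Taking $d_i=2\lceil n/4\rceil$ shows that the constant $\frac1{\sqrt2e}$ is optimal. Since a cycle has at most $n!$ rainbow colourings, (ii) also shows that at least $(\frac12-o(1))^nn!$ different uncoloured cycles have a rainbow colouring. In particular, the bound of Cuckler and Kahn holds for every graph that satisfies Ore's condition.

The key to Theorem \ref{main} is the next result. A \emph{rainbow linear forest} is a partition of $V$ into paths, possibly trivial, whose edges are taken from distinct graphs of the system.

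\begin{theorem}\label{repair}
There is a constant $K$ such that the following holds for all sufficiently large $n$. If $F$ is a rainbow linear forest with $t$ paths in an Ore system on $n$ vertices, then some rainbow Hamiltonian cycle contains all but at most $t+K\log n$ edges of $F$, with their colours.
\end{theorem}

We prove Theorem \ref{repair} by absorption, a method that goes back to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Our absorbers are the flexible pairs of Li, Li, Wang and Wei \cite{LLWW}. Their switching argument lets an absorber take at least one more colour. It may have to be repeated linearly often, which changes the cycle too much for counting. We show that the new colour can then be moved to any one of quadratically many edges, and that a suitable choice of this edge ends the process in $O(\log n)$ rounds. It then remains to count rainbow linear forests with few paths, which we do by applying the van der Waerden bound twice.

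\section{Preliminaries and Notation}

Throughout, $\G$ is an Ore system and $n$ is sufficiently large. Logarithms are natural, $0\log(1/0)=0$, and all implicit constants are absolute. We write $N_c(v)$ and $d_c(v)$ for the neighbourhood and the degree of $v$ in $G_c$. For a pair $e=uv$ let $D_c(e)=d_c(u)+d_c(v)$. We say that $e$ \emph{admits} $c$ if $e\in E(G_c)$. Thus $D_c(e)\ge n$ whenever $e$ does not admit $c$. In particular, the vertices of degree less than $n/2$ in $G_c$ form a clique.

Perfect functions exist. Indeed, each $G_c$ has a Hamiltonian cycle by Ore's theorem \cite{Ore}, and we may orient it and give its arcs weight $1/n$.

For a function $w$ we write $w(S)=\sum_{s\in S}w(s)$ and $\|w\|=\sum|w|$. The function $t\log(1/t)$ is subadditive and is at most $3t\log n+n^{-3}$. Hence, if $0\le w'\le w$ on a set of at most $n^3$ elements, then
\begin{equation}\label{cont}
h(w')\ge h(w)-3\|w-w'\|\log n-1.
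\end{equation}
The Shannon entropy of a random variable is denoted by $H$. We use the chain rule, and Gibbs' inequality $\sum p\log(1/p)\le\sum p\log(1/p')$ for probability vectors $p,p'$. We also need two classical results.

\begin{lemma}\label{classical}
\begin{enumerate}[(i)]
\item {\rm(Egorychev \cite{Ego}, Falikman \cite{Fal})} A doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N\ge e^{-N}$.
\item {\rm(Sinkhorn and Knopp \cite{SK})} If a non-negative matrix has the same support as a doubly stochastic matrix, then it can be made doubly stochastic by multiplying its rows and columns by positive numbers.
\end{enumerate}
\end{lemma}

Combining these two results is a standard way to estimate permanents, see \cite{LSW}. We need the following form. For a matrix $w$, let $\Delta(w)$ be the sum of $|s-1|$ over all its row sums and column sums $s$.

\begin{lemma}\label{matching}
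Let $w:I\times J\to[0,1]$, where $|I|,|J|\le n$, and let $\Delta=\Delta(w)$. There is a random matching $M$ between $I$ and $J$ whose edge probabilities $w'$ satisfy $w'\le w$ and $\|w-w'\|\le\Delta$, and such that
$$\E|M|\ge|I|-2\Delta\qquad\text{and}\qquad H(M)\ge h(w)-|I|-O((\Delta+1)\log n).$$
\end{lemma}

\begin{proof}
Scale down to sum $1$ every row whose sum exceeds $1$, and then do the same for the columns. The resulting matrix $w'$ has $\|w-w'\|\le\Delta$, and its total weight $\rho$ is at least $\max\{|I|,|J|\}-2\Delta$. Let $N=\lceil|I|+|J|-\rho\rceil$. We extend $w'$ to a doubly stochastic $N\times N$ matrix $S$ as follows. Spread the deficit of each old row evenly over the new columns, spread the deficit of each old column evenly over the new rows, and fill the remaining corner with a constant. There are at most $2\Delta+1$ new rows and at most $2\Delta+1$ new columns.

By Birkhoff's theorem there is a random permutation $\pi$ with $\Pr(\pi(i)=j)=S_{ij}$ for all $i,j$. Take one of maximum entropy. A small multiple of any permutation matrix inside the support of $S$ can be subtracted from $S$. So each such permutation occurs in some admissible distribution, and hence in the one of maximum entropy. By Lagrange multipliers, the probability of a permutation $\tau$ is therefore $\prod_iW_{i\tau(i)}/\mathrm{per}\,W$, where $W$ is a non-negative matrix with the same support as $S$. Scaling rows and columns does not change this distribution, so by Lemma \ref{classical}(ii) we may take $W$ doubly stochastic. Now Lemma \ref{classical}(i) and Gibbs' inequality give
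$$H(\pi)=\log\mathrm{per}\,W+\sum_{i,j}S_{ij}\log(1/W_{ij})\ge-N+h(S)\ge-N+h(w').$$
Let $M$ be the part of $\pi$ inside $I\times J$. Then $\E|M|=\rho$. As $\pi$ has at most $4\Delta+2$ further entries, $H(M)\ge H(\pi)-O((\Delta+1)\log n)$. The lemma follows from \eqref{cont}.
\end{proof}

Our second lemma provides an almost optimal function of product form.

\begin{lemma}\label{product}
For every $\eta>0$ there are positive numbers $x_v$ $(v\in V)$ and $z_c$ $(c\in[n])$ such that the function $q(u,v,c)=x_ux_vz_c$ on $\Omega$ has the following properties:
\begin{enumerate}[(i)]
\item its colour marginals equal $1$, and its other marginals are within $\eta$ of $1$;
\item $h(q)\ge h(\G)-\eta$;
\item $-2\sum_v\log x_v-\sum_c\log z_c\le h(\G)+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q^*$ be the perfect function with $h(q^*)=h(\G)$. By strict concavity it is unique, and hence symmetric in $u$ and $v$. Let $q_0(u,v,c)=1/(2|E(G_c)|)$. For $0<\theta<1$, let $q$ maximise $h$ among the functions with the same marginals as $(1-\theta)q^*+\theta q_0$. The latter function is positive and symmetric, so $q$ is too. Lagrange multipliers give $q(u,v,c)=a_ub_vz_c$, and by symmetry $q$ has the required form with $x_v=\sqrt{a_vb_v}$.

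Concavity gives $h(q)\ge(1-\theta)h(\G)$. As $\theta\to0$, every limit point of $q$ is perfect, so $h(q)\to h(\G)$. Since $\log q$ is a sum of functions of single coordinates and $q\le1$, we have
$$h(q)=\sum_\Omega\big((1-\theta)q^*+\theta q_0\big)\log\frac1q\ge(1-\theta)\Big(-2\sum_v\log x_v-\sum_c\log z_c\Big).$$
Hence all three properties hold when $\theta$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{repair}}

In this section a \emph{cycle} is a Hamiltonian cycle of the complete graph on $V$ in which some edges carry distinct colours that they admit. Its uncoloured edges are called \emph{gaps}. The number of unused colours equals the number of gaps, and our aim is to remove all gaps.

When a cycle is oriented, $v^+$ denotes the successor of $v$. To \emph{switch} two distinct edges $uu^+$ and $vv^+$ is to replace them by the uncoloured edges $uv$ and $u^+v^+$. The result is again a cycle. If the two edges are consecutive, then the switch only uncolours them. Claims \ref{switch} and \ref{link} below restate arguments from \cite{LLWW}. We include their proofs because we need to know that each changes only boundedly many edges.

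\begin{claim}\label{switch}
Let $e$ be an edge of a cycle and let $a,b$ be two colours with $D_a(e)+D_b(e)\ge2n$. Then $e$ can be switched with an edge $e'$ so that one of the new edges admits both $a$ and $b$, and the other admits at least one of them.
\end{claim}

\begin{proof}
Write $e=uu^+$. For $v\ne u$, count the pairs $(f,c)$ with $f\in\{uv,u^+v^+\}$ and $c\in\{a,b\}$ such that $f$ admits $c$. These $n-1$ counts add up to $D_a(e)+D_b(e)\ge2n$, so one of them is at least $3$.
\end{proof}

If $e$ is a gap and $a,b$ are unused, then we can \emph{close} $e$ as follows. If $e$ admits $a$ or $b$, we colour it. Otherwise Claim \ref{switch} applies, and we give the two new edges the colours $a$ and $b$ in a suitable order. Closing reduces the number of gaps and destroys at most one coloured edge.

Join the paths of $F$ into a cycle with $t$ gaps, and close gaps until at most one is left. This destroys at most $t$ coloured edges. We now describe a process that destroys or recolours only $O(\log n)$ further coloured edges. It stops as soon as one of the operations considered below gives a cycle without gaps, and then the theorem holds. Suppose for a contradiction that this never happens.

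\begin{claim}\label{start}
By changing $O(1)$ edges we can obtain a cycle whose only gap admits more than $n/2$ colours.
\end{claim}

\begin{proof}
If $G_c$ has $m$ non-edges, then summing Ore's condition over them gives
$$nm\le\sum_vd_c(v)(n-1-d_c(v))\le n(n-1)^2/4.$$
So $m<\frac12\binom n2$ for every $c$, and some pair $uv$ admits more than $n/2$ colours.

If the present gap does not contain $u$, uncolour an edge at $u$ and close the old gap. The new gap is not switched in this step, since otherwise no gap would remain. Thus we may assume that the only gap is $uu^+$. If $u^+\neq v$, switch $uu^+$ with $vv^+$ and close $u^+v^+$. For the same reason as before, $uv$ is now the only gap.
\end{proof}

An \emph{absorber} $(P,A)$ consists of a set $P$ of pairs of vertices and a set $A$ of $|P|-1$ colours such that, for every $e\in P$, the pairs in $P\setminus\{e\}$ have a rainbow colouring from $A$. Let $\Col(P)$ be the set of colours admitted by some pair in $P$. Then $A\subseteq\Col(P)$, and we put
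$$B=\Col(P)\setminus A,\qquad T=[n]\setminus\Col(P).$$
For every $a\in B$, the whole of $P$ has a rainbow colouring from $A\cup\{a\}$. Consequently, if $a\in B$ and a pair $p\notin P$ admits $a$, then $(P\cup\{p\},A\cup\{a\})$ is an absorber. We call it the \emph{extension by $(p,a)$}.

For $s\in\{0,1\}$, an \emph{$s$-frame} of $(P,A)$ is a cycle that uses no colour of $A$ and whose gaps are the pairs in $P$ together with $s$ extra edges. It has exactly $s+1$ unused colours outside $A$, which we call \emph{spare}. Our supposition has the following consequences for all frames that we meet.

\begin{enumerate}[(F1)]
\item \emph{In a $0$-frame the spare colour $c$ lies in $T$. Every colour of $B$ appears on the cycle, on an edge that does not admit $c$.}

Indeed, a spare colour in $B$ would let us colour $P$. If an edge with a colour in $B$ admitted $c$, then recolouring it would make that colour spare.

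\item \emph{If Claim \ref{switch} is applied to the extra gap and the spare colours of a $1$-frame, then $e'\notin P$ and the colour of $e'$ lies in $T$.}

To see this, colour the two new edges with the spare colours. If $e'\in P$, then we can colour $P\setminus\{e'\}$ from $A$, and no gap remains. So $e'\notin P$, we have a $0$-frame, and (F1) applies.
\end{enumerate}
In particular, closing the extra gap turns a $1$-frame into a $0$-frame.

\begin{claim}\label{link}
Suppose that we have a $0$-frame of $(P,A)$ and that $|B|>n/2$. By changing $O(1)$ edges we can obtain a $0$-frame of an extension by some $(p,a)$, where $p$ admits a colour $j\in T$.
\end{claim}

\begin{proof}
It is enough to find a $1$-frame of such an extension. Let $c$ be the spare colour. By (F1), there are more than $n/2$ vertices $v$ for which $vv^+$ has its colour in $B$. By Ore's condition they are not independent in $G_c$, so two of them, $u$ and $v$, are adjacent in $G_c$. Switch $uu^+$ with $vv^+$ and colour $uv$ with $c$. This gives a $1$-frame $Q$ with extra gap $e=u^+v^+$ and spare colours $a,b\in B$.

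By (F1), $e$ admits neither $a$ nor $b$. Let $e'$ be given by Claim \ref{switch}, and let $f,f'$ be the edges that the switch would create. We may assume that both $f$ and $f'$ admit $b$. By (F2), $e'$ has a colour $j\in T$. If $e'$ admits $a$, then uncolouring $e'$ in $Q$ gives a $1$-frame of the extension by $(e',a)$, as required.

Otherwise $D_a(f)+D_a(f')=D_a(e)+D_a(e')\ge2n$, so we may assume that $D_a(f)\ge n$. Make the switch and colour $f'$ with $b$. We get a $1$-frame with extra gap $f$ and spare colours $a,j$. By (F1), $f$ does not admit $j$, so $D_a(f)+D_j(f)\ge2n$. By Claim \ref{switch} and (F2), switching $f$ with an edge outside $P$ creates an edge $p$ that admits both $a$ and $j$. The resulting cycle is a $1$-frame of the extension by $(p,a)$.
\end{proof}

The next claim gives us a large choice of further extensions.

\begin{claim}\label{move}
Suppose that we have a $0$-frame of $(P,A)$, that $|P|\le n/100$ and that $j\in B$. There are at least $n^2/50$ edges $p\in E(G_j)$ for which a $0$-frame of the extension by $(p,j)$ can be obtained by changing $O(1)$ edges.
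\end{claim}

\begin{proof}
Let $c$ be the spare colour. By (F1), the colour $j$ appears on an edge $uv$ that does not admit $c$. We may assume that $d_c(u)\ge n/2$ and $v=u^+$. Choose $x\in N_c(u)\setminus V(P)$ and put $z=x^+$. Switch $uv$ with $xz$ and colour $ux$ with $c$. This gives a $1$-frame with extra gap $zv$ in which $j$ is spare. Orient it so that $v=z^+$. Now choose $y\in N_j(z)\setminus V(P)$ and switch $zv$ with $yy^+$. The result is a $1$-frame of the extension by $(zy,j)$, and we close its extra gap.

There are at least $n/2-2|P|$ choices for $z$. The vertices of degree at most $n/4$ in $G_j$ form a clique, so there are at most $n/4+1$ of them. Hence at least $n/5$ choices of $z$ leave at least $n/5$ choices for $y$. Each edge $zy$ is counted at most twice.
\end{proof}

We start from the absorber $(\{uv\},\emptyset)$ and the $0$-frame given by Claim \ref{start}, and perform $R=\lceil60\log n\rceil$ rounds. Let $T_i$ be the set $T$ after $i$ rounds. We keep $|B|>n/2$, and we maintain positive weights $\omega_i(c)$ on the colours, with $\omega_0(c)=1$, such that
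\begin{equation}\label{potential}
\omega_i(T_i)\le n.
\end{equation}
Each round adds at most two pairs to $P$, so $|P|\le n/100$ throughout.

In round $i$ we first apply Claim \ref{link}. The set $B$ loses one colour and gains a colour $j_i\in T_{i-1}$. Let $E_i\subseteq E(G_{j_i})$ consist of exactly $N=\lceil n^2/50\rceil$ of the edges that Claim \ref{move} offers for $j_i$. Put
$$\mu_i(c)=|E_i\cap E(G_c)|/N,\qquad \omega_i(c)=\omega_{i-1}(c)\,e^{\mu_i(c)}.$$
For a uniformly random $p\in E_i$, the expected $\omega_i$-weight of the colours in $T_{i-1}$ that $p$ does not admit is
$$\sum_{c\in T_{i-1}}\omega_{i-1}(c)\,e^{\mu_i(c)}(1-\mu_i(c))\le\omega_{i-1}(T_{i-1})\le n.$$
Fix an edge $p\in E_i$ for which this weight is at most $n$. If $p$ admits a colour of the current set $T$, we pass to the extension by $(p,j_i)$, and $B$ loses one colour and gains at least one. Otherwise we do nothing. In both cases $|B|>n/2$, $T_i\subseteq T_{i-1}$, and $p$ admits no colour of $T_i$. So \eqref{potential} holds.

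Since $j_i\in T_{i-1}$ and $E_i\subseteq E(G_{j_i})$, inequality \eqref{potential} gives
$$\sum_{l<i}|E_l\cap E_i|\le N\log\omega_{i-1}(j_i)\le N\log n.$$
There are fewer than $n^2/2$ pairs of vertices, so by the Cauchy--Schwarz inequality
$$\frac{R^2N}{25}\le\frac{(RN)^2}{n^2/2}\le\sum_{i,l\le R}|E_l\cap E_i|\le RN(1+2\log n).$$
Thus $R\le25+50\log n$, a contradiction. Each round changes $O(1)$ edges, so the theorem follows. \qed

\section{Proof of Theorem \ref{main}}

Let $k=\lceil n^{19/20}\rceil$, and let $q(u,v,c)=x_ux_vz_c$ be given by Lemma \ref{product} with $\eta=1/n$. We use two lemmas. The first says that nearly all the weight of $q$ lies on small entries.

\begin{lemma}\label{light}
There is a function $0\le q'\le q$ such that $\|q-q'\|=O(k)$ and $q'\le8n^{-37/20}$.
\end{lemma}

A \emph{pattern} is a pair $(\sigma,F)$ of the following kind. First, $\sigma$ is an injection from a subset of $V$ to $[n]$. Second, $F$ is a spanning union of disjoint directed paths and directed cycles of length at least $3$. Finally, for every arc $(u,v)$ of $F$, the colour $\sigma(u)$ is defined and $uv$ admits it. Let $t(F)$ be the number of components of $F$.

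\begin{lemma}\label{pattern}
There is a random pattern $(\sigma,F)$ with $\E\,t(F)=O(k)$ and
$$H(\sigma,F)\ge h(\G)-2n-O(k\log n).$$
\end{lemma}

Together with Theorem \ref{repair}, these lemmas give the formula.

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bound, take $(\sigma,F)$ from Lemma \ref{pattern} and write $t=t(F)$. Give each arc $(u,v)$ the colour $\sigma(u)$ and delete one arc from each cycle. This leaves a rainbow linear forest with $t$ paths. Let $C$ be a rainbow Hamiltonian cycle given by Theorem \ref{repair}, where all choices are made by a fixed rule.

The pattern can be recovered from $C$ by deleting $O(t+\log n)$ edges, orienting the remaining paths, adding $O(t+\log n)$ coloured arcs, and specifying $\sigma$ at the at most $t$ vertices with no outgoing arc. So, given $C$ and $t$, there are only $n^{O(t+\log n)}$ possible patterns. Therefore
$$\log\Phi(\G)\ge H(C)=H(\sigma,F)-H(\sigma,F\mid C)\ge h(\G)-2n-O(k\log n).$$

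For the upper bound we expose the edges in a random order, following \cite{Rad,CK2,LL}. Now let $C$ be a uniformly random rainbow Hamiltonian cycle with a uniformly random orientation, and let $X_c$ be its arc of colour $c$. Choose independent uniform times $\tau_c\in[0,1]$ and reveal the arcs in decreasing order of time. Call $(u,v)$ \emph{available} for $c$ if no arc revealed before $X_c$ has tail $u$ or head $v$. Let $Z_c$ be the sum of $q(u,v,c)$ over the available arcs of $G_c$. The arc $X_c$ is available, so the chain rule and Gibbs' inequality give
$$\log\Phi(\G)\le H(C)\le\sum_c\E\log\frac{Z_c}{q(X_c,c)}\le h(\G)+1+\sum_c\E\log Z_c.$$
In the last step we used $\prod_cq(X_c,c)=\prod_vx_v^2\prod_cz_c$ and Lemma \ref{product}(iii).

Fix $C$. Call $(u,v)$ \emph{special} for $c$ if it is an arc of $C$, or has the same tail as $X_c$, or has the same head as $X_c$. Let $\gamma_c$ be the sum of $q(u,v,c)$ over the special arcs of $G_c$. There are at most $3n$ special arcs for each colour, so Lemma \ref{light} gives
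$$\sum_c\gamma_c\le\|q-q'\|+24n^{3/20}=O(k).$$
An arc that is not special is available exactly when two particular colours other than $c$ have times below $\tau_c$. Hence $\E(Z_c\mid C,\tau_c)\le\tau_c^2+\gamma_c$, and by Jensen's inequality
$$\E(\log Z_c\mid C)\le\int_0^1\log(\tau^2+\gamma_c)\,d\tau\le-2+\int_0^\infty\log\Big(1+\frac{\gamma_c}{\tau^2}\Big)d\tau=-2+\pi\sqrt{\gamma_c}.$$
Since $\sum_c\sqrt{\gamma_c}=O(\sqrt{nk})=O(n^{39/40})$, the upper bound follows.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{light}]
Let $L$ consist of $\lfloor n/2\rfloor$ vertices with the smallest values of $x$, and let $s=x(L)$. Let $\xi$ be the $k$th largest value of $x$. Put $x'_v=\min\{x_v,\xi\}$ and $X=x'(V)$. Then $x'=x$ on $L$, and $X\ge\max\{s,k\xi\}$.

Fix a colour $c$, and let $\Lambda$ be the clique of vertices of degree less than $n/2$ in $G_c$. Every $u\notin\Lambda$ has $x'(N_c(u))\ge s$. As the marginal of $c$ is $1$,
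$$\frac1{z_c}\ge\sum_ux'_u\,x'(N_c(u))\ge s\,x'(V\setminus\Lambda)+\sum_{u\in\Lambda}x'_u\,(x'(\Lambda)-x'_u).$$
If $x'(\Lambda)\le X/2$, then the first term on the right is at least $sX/2$. Otherwise the second term is at least $\frac X2(\frac X2-\xi)\ge sX/8$. Thus $z_c\le8/(sX)$ for every $c$.

At most $k$ vertices have $x_v>\xi$, and at most $k$ vertices of $L$ have $x_v>s/k$. Set $q$ to zero on all triples containing one of these vertices. This removes weight $O(k)$. Every remaining triple satisfies
$$q(u,v,c)\le\frac{8\xi\,(s/k)}{sX}\le\frac8{k^2}\quad\text{if $u\in L$ or $v\in L$},\qquad q(u,v,c)\le\frac{8\xi^2}{sX}\le\frac{8X}{sk^2}\quad\text{otherwise}.$$
If $X/s\le n/k$, then both bounds are at most $8n/k^3\le8n^{-37/20}$, and we are done.

Suppose that $X/s>n/k$. Then the total $q$-weight of the triples with $u,v\in L$ is at most $s^2\sum_cz_c\le8k$. The $q$-weight of the triples with $u,v\notin L$ exceeds it by the sum of the first marginals over $V\setminus L$ minus the sum of the second marginals over $L$. This difference is at most $2$. So we can also remove all triples with $u,v\notin L$, at a cost of $O(k)$.
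\end{proof}

\begin{proof}[Proof of Lemma \ref{pattern}]
Take $q'$ from Lemma \ref{light}, extended by zero outside $\Omega$, and let $r(u,c)=\sum_vq'(u,v,c)$. By removing a further weight of at most $k$, we may assume that every non-zero $r(u,c)$ is at least $k/n^2$. For these pairs let $p_{u,c}(v)=q'(u,v,c)/r(u,c)$, which is a probability vector. Then
\begin{equation}\label{sizes}
r(u,c)\le8n^{-17/20},\qquad p_{u,c}(v)\le8n^{-4/5}.
\end{equation}
The marginals of $q'$ are at most $2$, and their distances from $1$ add up to $O(k)$. Moreover, by \eqref{cont} and Lemma \ref{product}(ii),
\begin{equation}\label{split}
h(r)+\sum_{u,c}r(u,c)\,h(p_{u,c})=h(q')\ge h(\G)-O(k\log n).
\end{equation}
We choose $\sigma$ first and $F$ second. Let $\ell=\lceil\sqrt n\,\rceil$.

Give every vertex and every colour an independent uniform label $\alpha(\cdot)\in[\ell]$. Let $r_\alpha(u,c)=\ell\,r(u,c)$ if $\alpha(u)=\alpha(c)$, and $r_\alpha(u,c)=0$ otherwise. Each row or column sum of $r_\alpha$ has the corresponding sum of $r$ as its mean, and has variance $O(\ell n^{-17/20})=O(n^{-7/20})$ by \eqref{sizes}. Hence $\E\Delta(r_\alpha)=O(k)$. Also $\E h(r_\alpha)\ge h(r)-n\log\ell$.

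The matrix $r_\alpha$ splits into $\ell$ blocks, one for each label. Given $\alpha$, apply Lemma \ref{matching} to these blocks independently, and let $\sigma$ be the union of the matchings. Then $\E|\sigma|\ge n-O(k)$ and
$$H(\sigma\mid\alpha)\ge h(r)-n\log\ell-n-O(k\log n).$$
Matched elements have equal labels, so $H(\alpha\mid\sigma)\le(2n-\E|\sigma|)\log\ell$. As $H(\alpha)=2n\log\ell$, we get
\begin{equation}\label{first}
H(\sigma)=H(\alpha)+H(\sigma\mid\alpha)-H(\alpha\mid\sigma)\ge h(r)-n-O(k\log n).
\end{equation}

Let $M_\sigma$ be the $V\times V$ matrix whose row $u$ is $p_{u,\sigma(u)}$ if $\sigma(u)$ is defined, and is zero otherwise.

\begin{claim}\label{second}
We have $\E h(M_\sigma)\ge h(q')-h(r)-O(k\log n)$ and $\E\Delta(M_\sigma)=O(k)$.
\end{claim}

\begin{proof}
Let $r'_\alpha(u,c)=\Pr(\sigma(u)=c\mid\alpha)$. By Lemma \ref{matching}, $r'_\alpha\le r_\alpha$ and $\E\|r_\alpha-r'_\alpha\|=O(k)$. Since $\E r_\alpha=r$ and $0\le h(p_{u,c})\le\log n$, the first assertion follows from the identity in \eqref{split}.

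The rows contribute $n-|\sigma|$ to $\Delta(M_\sigma)$, which is $O(k)$ in expectation. Let $Y_v$ be the sum of column $v$, and let $n_i$ be the number of vertices with label $i$. Given $\alpha$, the variable $Y_v$ is a sum of $\ell$ independent terms, and by \eqref{sizes} the $i$th term lies between $0$ and $8n_in^{-4/5}$. As $\E\sum_in_i^2=O(n^{3/2})$, we have $\E\,\mathrm{Var}(Y_v\mid\alpha)=O(n^{-1/10})$. Therefore
$$\sum_v\E\,|Y_v-\E(Y_v\mid\alpha)|=O(n^{19/20}).$$
Next, $\E(Y_v\mid\alpha)=\sum_{u,c}r'_\alpha(u,c)p_{u,c}(v)$. Compare this with
$$Y'_v=\sum_{u,c}r_\alpha(u,c)p_{u,c}(v)=\ell\sum_{u,c:\ \alpha(u)=\alpha(c)}q'(u,v,c).$$
We have $\sum_v|Y'_v-\E(Y_v\mid\alpha)|=\|r_\alpha-r'_\alpha\|$, which is $O(k)$ in expectation. Finally, the events $\alpha(u)=\alpha(c)$ are pairwise independent. So $Y'_v$ has variance $O(\ell n^{-37/20})$, and its mean is a marginal of $q'$. Thus $\sum_v\E|Y'_v-1|=O(k)$. Adding the three estimates proves the claim.
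\end{proof}

Now give every vertex a new independent uniform label $\beta(\cdot)\in\mathbb Z_\ell$. Let $M_{\sigma,\beta}(u,v)=\ell M_\sigma(u,v)$ if $\beta(v)=\beta(u)+1$, and let all other entries be zero. The diagonal of $M_\sigma$ is zero. So, given $\sigma$, a row or column of $M_\sigma$ with sum $y$ yields a sum in $M_{\sigma,\beta}$ with mean $y$ and variance at most $8\ell n^{-4/5}y$. The $2n$ sums $y$ add up to at most $2n$. Hence Claim \ref{second} gives $\E\Delta(M_{\sigma,\beta})=O(k)$. Also $\E h(M_{\sigma,\beta})\ge\E h(M_\sigma)-n\log\ell$.

Given $\sigma$ and $\beta$, apply Lemma \ref{matching} independently to the $\ell$ blocks $\beta^{-1}(i)\times\beta^{-1}(i+1)$ of $M_{\sigma,\beta}$. Let $F$ be the digraph on $V$ formed by the resulting matchings. All its indegrees and outdegrees are at most $1$, and all its cycles have length at least $\ell$. Every arc $(u,v)$ of $F$ has $q'(u,v,\sigma(u))>0$. So $(\sigma,F)$ is a pattern, and
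$$\E\,t(F)\le n-\E|E(F)|+n/\ell=O(k).$$
Lemma \ref{matching} also gives
$$H(F\mid\sigma,\beta)\ge\E h(M_\sigma)-n\log\ell-n-O(k\log n).$$
One label in each component of $F$ determines $\beta$, so $H(\beta\mid\sigma,F)=O(k\log n)$. As $H(\beta\mid\sigma)=n\log\ell$, Claim \ref{second} yields
$$H(F\mid\sigma)=H(\beta\mid\sigma)+H(F\mid\sigma,\beta)-H(\beta\mid\sigma,F)\ge h(q')-h(r)-n-O(k\log n).$$
Adding \eqref{first} and using \eqref{split} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

For a graph $G$ on $V$, let $G^{(n)}$ be the system of $n$ copies of $G$, so that $\Phi(G^{(n)})=n!\,\Psi(G)$. When $\delta(G)\ge n/2$, the following inequality is due to Cuckler and Kahn \cite{CK1}.

\begin{lemma}\label{ore}
If $G$ satisfies Ore's condition, then $h(G^{(n)})\ge n\log n+n\log\max\{\delta(G),n/2\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $q_c$ be the perfect function of maximum entropy for $G_c^{(n)}$. It is unique, so it does not depend on the colour coordinate. Hence $q(u,v,c)=q_c(u,v,1)$ is a perfect function for $\G$, and
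$$h(\G)\ge h(q)=\frac1n\sum_{c=1}^nh(G_c^{(n)}).$$
Applying Theorem \ref{main} to $\G$ and to each $G_c^{(n)}$ gives (i). Applying Theorem \ref{main} to $\G$ and Lemma \ref{ore} to each $G_c$ gives (ii), by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ore}]
Apply Lemma \ref{product} to $G^{(n)}$ with some $\eta>0$. Put $Z=\sum_cz_c$ and $y_v=\log x_v+\frac12\log\frac Z{1+\eta}$. By Lemma \ref{product}(i), we have $\sum_{v\in N(u)}e^{y_u+y_v}\le1$ for every $u$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
|S|\,y_u+y(S)\le-|S|\log|S|\qquad\text{for all non-empty }S\subseteq N(u).
\end{equation}
It also gives $\sum_c\log z_c\le n\log(Z/n)$, so by Lemma \ref{product}(iii)
$$h(G^{(n)})\ge n\log n-2y(V)-n\log(1+\eta)-\eta.$$
Since $\eta$ is arbitrary, it is enough to show that $2y(V)\le-n\log\max\{\delta(G),n/2\}$. Choose a vertex $u$ with $y_u$ maximum, and let $d$ be its degree.

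\begin{case}
$d\ge n/2$.
\end{case}
Let $\bar y=y(N(u))/d$. Then $\bar y\le y_u$, and so by \eqref{amgm}
$$2y(V)\le2d\bar y+2(n-d)y_u\le n(\bar y+y_u)\le-n\log d.$$
This suffices, as $d\ge\max\{\delta(G),n/2\}$.

\begin{case}
$d<n/2$.
\end{case}
Among the non-neighbours of $u$ other than $u$, choose $v$ with $y_v$ maximum. By Ore's condition there is a set $S\subseteq N(v)$ of size $n-d$. By the choice of $u$ and $v$, and since $v\notin S$,
$$y(V)\le y(N(u))+y_u+(n-d-1)y_v\qquad\text{and}\qquad y(V)\le y(S)+y_v+(d-1)y_u.$$
We add these inequalities and apply \eqref{amgm} at $u$ and at $v$. By convexity,
$$2y(V)\le-d\log d-(n-d)\log(n-d)\le-n\log(n/2).$$
As $\delta(G)<n/2$ in this case, the lemma is proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aharoni} R. Aharoni, M. DeVos, S. Gonz\'alez Hermosillo de la Maza, A. Montejano and R. \v S\'amal, A rainbow version of Mantel's theorem, \emph{Adv. Comb.} (2020), Paper No. 2.
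\bibitem{AC} M. Anastos and D. Chakraborti, Robust Hamiltonicity in families of Dirac graphs, arXiv:2309.12607.
\bibitem{BHS} P. Bradshaw, K. Halasz and L. Stacho, From one to many rainbow Hamiltonian cycles, arXiv:2104.07020.
\bibitem{CK1} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, \emph{Combinatorica} 29 (2009), 299--326.
\bibitem{CK2} B. Cuckler and J. Kahn, Entropy bounds for perfect matchings and Hamiltonian cycles, \emph{Combinatorica} 29 (2009), 327--335.
\bibitem{Ego} G. P. Egorychev, The solution of van der Waerden's problem for permanents, \emph{Adv. Math.} 42 (1981), 299--305.
\bibitem{Fal} D. I. Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, \emph{Mat. Zametki} 29 (1981), 931--938.
\bibitem{JK} F. Joos and J. Kim, On a rainbow version of Dirac's theorem, \emph{Bull. Lond. Math. Soc.} 52 (2020), 498--504.
\bibitem{KSW} M. Kwan, R. Safavi and Y. Wang, Counting perfect matchings in Dirac hypergraphs, arXiv:2408.09589.
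\bibitem{LLWW} L. Li, P. Li, Y. Wang and L. Wei, A rainbow version of Ore's theorem, arXiv:2612.34874.
\bibitem{LL} N. Linial and Z. Luria, An upper bound on the number of Steiner triple systems, \emph{Random Structures Algorithms} 43 (2013), 399--406.
\bibitem{LSW} N. Linial, A. Samorodnitsky and A. Wigderson, A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents, \emph{Combinatorica} 20 (2000), 545--568.
\bibitem{Ore} O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960), 55.
\bibitem{Rad} J. Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\bibitem{SSS} G. N. S\'ark\"ozy, S. M. Selkow and E. Szemer\'edi, On the number of Hamiltonian cycles in Dirac graphs, \emph{Discrete Math.} 265 (2003), 237--250.
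\bibitem{SK} R. Sinkhorn and P. Knopp, Concerning nonnegative matrices and doubly stochastic matrices, \emph{Pacific J. Math.} 21 (1967), 343--348.
\bibitem{ZY} X. Zhang and L. You, Ore-type conditions for rainbow paths in graph collections, arXiv:2612.37283.
\end{thebibliography}

\end{document}
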